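# Quasi-Frobenius quotient rings of amenable Hopf algebras and comodule algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every Noetherian Hopf algebra of finite Gelfand–Kirillov dimension, and more generally every amenable Noetherian Hopf algebra, has a quasi-Frobenius classical quotient ring. The same holds for amenable Noetherian right coideal subalgebras of any weakly finite Hopf algebra with bijective antipode. The ground field is arbitrary, and no finite dimensional representations are used. The proof measures submodules by their densities in finite dimensional coideals and shows that this gives an additive, left-right symmetric rank.

## Introduction

Let $H$ be a Hopf algebra over a field $k$. Skryabin [14] proved that the finite dimensional right coideal subalgebras of $H$ are Frobenius algebras whenever $H$ is weakly finite. For a Noetherian Hopf algebra the expected counterpart is that it becomes quasi-Frobenius once its regular elements are inverted. Whether this is so, and even whether an Artinian quotient ring exists, is one of the basic open problems on Noetherian Hopf algebras (see the surveys [2], [7]).

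Wu and Zhang [16] gave a positive answer for affine Noetherian Hopf algebras satisfying a polynomial identity. Skryabin [15, Th. 5.5] extended it to residually finite dimensional Noetherian Hopf algebras. By recent work of Huang, Tang, Wang and Zhang [8], this class contains all Noetherian PI Hopf algebras. Both proofs need a large supply of finite dimensional modules. Such a supply may be missing already in Gelfand–Kirillov dimension 2, as an example in section 5 shows.

This paper uses finite dimensional comodules instead, and these are always plentiful. Theorem 5.2 states that *every amenable Noetherian Hopf algebra has a quasi-Frobenius classical quotient ring*. This settles the problem for all Noetherian Hopf algebras of finite Gelfand–Kirillov dimension or of subexponential growth. It also covers those which remain Noetherian after tensoring with a free skew field, whatever their growth. The result is a case of Theorem 4.2 on comodule algebras, which applies to every amenable Noetherian right coideal subalgebra of a weakly finite Hopf algebra with bijective antipode. Corollary 4.3 adds that the nonzero one-sided ideals and the factor rings by minimal primes all have the Gelfand–Kirillov dimension of the whole algebra.

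The central step is Proposition 1.3. Given a comodule map $F\otimes X\to Y$, it says that the subspace of $F$ which expands least is a subcomodule. Weak finiteness enters through a count of generators, modelled on the proof in [14] that certain ideals are costable. Here the count is combined with the theorem on the noncommutative rank of matrix spaces [6], [9]. In section 2 we deduce two inequalities of uncertainty type, and in section 3 we obtain from them an additive rank on modules. For group algebras of amenable groups such a rank is due to Elek [4], who also considered general amenable algebras [5]. Our formula for the rank as an infimum resembles the infimum rule for entropy [3]. Section 4 derives the quotient ring from the symmetry of the rank.

The problem for completely arbitrary Noetherian Hopf algebras is not settled here. It is reduced to the question whether they are all amenable. We know of no Noetherian Hopf algebra which is not, and for group algebras amenability does follow from the Noetherian property [10].

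## Notations and conventions

The field $k$ is arbitrary, and $\otimes$, $\operatorname{Hom}$ and $\dim$ refer to $k$. "Noetherian" means left and right Noetherian. A ring $R$ is *weakly finite* if, for each $n$, any $n$ generators of the free module $R^n$ form a basis. Noetherian rings are weakly finite, and $R^{\rm op}$ is weakly finite whenever $R$ is [14, Prop. 2.2].

In sections 1–4, *$H$ is a weakly finite Hopf algebra with bijective antipode $S$*. Comodules are right $H$-comodules, with the coaction written $v\mapsto\sum v_{(0)}\otimes v_{(1)}$. The letter $A$ denotes a nonzero $H$-comodule algebra, and $\mathcal F$ the set of its nonzero finite dimensional subcomodules. Every finite subset of $A$ lies in a member of $\mathcal F$. We impose the following condition:

(N) *$aF\ne0$ and $Fa\ne0$ for all $F\in\mathcal F$ and $0\ne a\in A$.*

It holds when $A$ is a domain, and when $A$ has no nontrivial costable one-sided ideals. It also holds for every right coideal subalgebra $A\subset H$, including $H$ itself. Indeed, in that case $F$ contains an element $f$ with $\varepsilon(f)=1$, and the identities
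$$\sum f_{(1)}S(f_{(2)})=1=\sum S^{-1}(f_{(2)})f_{(1)}$$
give $FH=HF=H$.

An algebra $A$ is *left amenable* if for every finite dimensional subspace $C\subset A$ and every $\epsilon>0$ there is a finite dimensional subspace $X\ne0$ with
$$\dim(X+CX)<(1+\epsilon)\dim X.$$
Right amenability is defined with $XC$ in place of $CX$, and *amenable* means both. An algebra whose finitely generated subalgebras have subexponential growth is amenable: enlarge $C$ to contain $1$ and take a suitable power of $C$ for $X$.

The Hopf algebra $H^{\rm op}$ satisfies the same hypotheses as $H$. The algebra $A^{\rm op}$ is an $H^{\rm op}$-comodule algebra with the same set $\mathcal F$, and it satisfies (N). The words "by symmetry" refer to this replacement.

Elements of $A^n$ are written as columns or rows as needed. For $g,z\in A^n$ we put $gz=\sum g_jz_j$. An $m\times n$ matrix $x$ over $A$ determines a right submodule $xA^n\subset A^m$ and a left submodule $A^mx\subset A^n$. We write $\operatorname{Ker}x$ for the set of columns $z$ with $xz=0$. A product of subspaces is the linear span of the products of their elements.

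## 1. Critical subspaces are subcomodules

Let $F$ and $Y$ be finite dimensional vector spaces, and let $\mathcal A\subset\operatorname{Hom}(F,Y)$ be a subspace spanned by $a_1,\dots,a_s$. We will use the following known theorem; see [6, Th. 1] for (i) and [9, Th. 1.5] for (ii).

**Theorem 1.1.** *Let $r$ be the minimum of $\dim F/U+\dim\mathcal AU$ over all subspaces $U\subset F$. Then:*

(i) *the matrix $\sum a_j\otimes u_j$ has rank $r$ over the free skew field on $u_1,\dots,u_s$,*

(ii) *for some $d\ge1$ there is a $d\times d$ matrix with entries in $\mathcal A$ which has rank $rd$ as a linear map $F^d\to Y^d$.*

If $k$ is finite, one obtains (ii) first over a large finite extension of $k$, which does not change $r$, and then writes the elements of that extension as matrices over $k$.

Fix positive integers $p,q$ and put
$$\delta(U)=q\dim\mathcal AU-p\dim U$$
for subspaces $U\subset F$. Since $\mathcal A(U+U')=\mathcal AU+\mathcal AU'$ and $\mathcal A(U\cap U')\subset\mathcal AU\cap\mathcal AU'$, we have
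$$\delta(U+U')+\delta(U\cap U')\le\delta(U)+\delta(U').\tag{1}$$
Hence the subspaces on which $\delta$ attains its minimum are closed under intersection. The smallest of them, denoted $F_0$, will be called the *critical subspace* for $p/q$.

Apply Theorem 1.1(ii) to the space of all $q\times p$ matrices with entries in $\mathcal A$. Suppose that the coordinates of the vectors in a subspace $U'\subset F^p$ span $U$. Then $U'\subset U^p$, and the images of $U'$ under these matrices span $(\mathcal AU)^q$. So the minimum in Theorem 1.1 is attained at $F_0^p$. We obtain integers $m=pd$, $n=qd$ and a matrix $\varphi:F^m\to Y^n$ with entries in $\mathcal A$ such that
$$\operatorname{rank}\varphi=m\dim F/F_0+n\dim\mathcal AF_0.\tag{2}$$

**Lemma 1.2.** *Let $R$ be a weakly finite algebra, and let $P\subset F\otimes R$ and $P'\subset Y\otimes R$ be right $R$-submodules with $(\mathcal A\otimes\mathrm{id})P\subset P'$. Suppose that $(F\otimes R)/P$ can be generated by $\dim F/F_0$ elements and $P'$ by $\dim\mathcal AF_0$ elements. Then $F_0\otimes1\subset P$.*

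*Proof.* Take $\varphi$ as in (2), and choose a linear projection $\pi$ of $Y^n$ onto $\varphi(F^m)$. Extend both maps $R$-linearly. Then $M=\varphi(F^m)\otimes R$ is a free module, $\pi\varphi=\varphi$, and $\varphi(P^m)\subset P'^{\,n}$.

Choose $m\dim F/F_0$ elements $v_i$ which generate $F^m\otimes R$ modulo $P^m$, and $n\dim\mathcal AF_0$ generators $w_j$ of $P'^{\,n}$. Every $z\in F^m\otimes R$ can be written as
$$z=\sum v_ir_i+z'\qquad(r_i\in R,\ z'\in P^m),$$
and $\varphi(z')=\pi\varphi(z')$ lies in $\sum\pi(w_j)R$. So the elements $\varphi(v_i)$ and $\pi(w_j)$ generate $M$. By (2) their number is the rank of $M$. Since $R$ is weakly finite, they form a basis.

If $\varphi(z)\in P'^{\,n}$, then $\sum\varphi(v_i)r_i=\pi\bigl(\varphi(z)-\varphi(z')\bigr)$ lies in $\sum\pi(w_j)R$, which forces all $r_i$ to vanish. Thus
$$\varphi^{-1}(P'^{\,n})=P^m.\tag{3}$$

Put $U=\{f\in F\mid f\otimes1\in P\}$. Then $\mathcal AU\otimes1\subset P'$, and (3) shows that $\varphi$ induces an injection $(F/U)^m\to(Y/\mathcal AU)^n$. Restricting it to $\bigl((F_0+U)/U\bigr)^m$ we get
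$$m\dim(F_0+U)/U\le n\dim\mathcal A(F_0+U)/\mathcal AU,$$
that is, $\delta(F_0+U)\ge\delta(U)$. Now (1) gives $\delta(F_0\cap U)\le\delta(F_0)$. Since $F_0$ is the smallest subspace minimizing $\delta$, it follows that $F_0\subset U$. $\square$

**Proposition 1.3.** *Let $\beta:F\otimes X\to Y$ be a morphism of finite dimensional comodules, and let $\mathcal A$ consist of the maps $f\mapsto\beta(f\otimes x)$, $x\in X$. Then every critical subspace $F_0\subset F$ is a subcomodule. The same is true for a morphism $X\otimes F\to Y$.*

*Proof.* For a comodule $V$ the right $H$-module $V\otimes H$ has an automorphism $\tau_V$, given together with its inverse by
$$\tau_V(v\otimes h)=\sum v_{(0)}\otimes v_{(1)}h,\qquad\tau_V^{-1}(v\otimes h)=\sum v_{(0)}\otimes S(v_{(1)})h.$$
Put $P=\tau_F(F_0\otimes H)$ and $P'=\tau_Y(\mathcal AF_0\otimes H)$. Then $(F\otimes H)/P$ and $P'$ are free of ranks $\dim F/F_0$ and $\dim\mathcal AF_0$. Since $\beta$ is a morphism of comodules,
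$$\sum\beta(f_{(0)}\otimes x)\otimes f_{(1)}h=\tau_Y\Bigl(\sum\beta(f\otimes x_{(0)})\otimes S(x_{(1)})h\Bigr)$$
for all $f\in F$, $x\in X$ and $h\in H$. Taking $f\in F_0$, we see that $(\mathcal A\otimes\mathrm{id})P\subset P'$.

By Lemma 1.2, $F_0\otimes1\subset P$. This means that $\sum f_{(0)}\otimes S(f_{(1)})\in F_0\otimes H$ for all $f\in F_0$. Applying $\mathrm{id}\otimes S^{-1}$ we conclude that $F_0$ is a subcomodule. The last assertion follows by symmetry. $\square$

For a subspace $Z\subset F^n$, denote by $\beta(Z\otimes X)\subset Y^n$ the span of the vectors $\bigl(\beta(z_1\otimes x),\dots,\beta(z_n\otimes x)\bigr)$ with $z\in Z$ and $x\in X$.

**Corollary 1.4.** *Let $\beta:F\otimes X\to Y$ be as above and $\mu$ a positive rational number. Suppose that $\dim\beta(U\otimes X)\ge\mu\dim U$ for all subcomodules $U\subset F$. Then*
$$\dim\beta(Z\otimes X)\ge\mu\dim Z$$
*for every $n$ and every subspace $Z\subset F^n$.*

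*Proof.* Write $\mu=p/q$. The critical subspace is a subcomodule, so the minimum of $\delta$ is nonnegative. This is the assertion for $n=1$.

For $n>1$, let $Z'\subset F^{n-1}$ and $Z''\subset F$ be the kernel and the image of the projection of $Z$ to the last coordinate. The projection of $\beta(Z\otimes X)$ to the last coordinate has image $\beta(Z''\otimes X)$, and its kernel contains $\beta(Z'\otimes X)$. The claim follows by induction. $\square$

## 2. Two inequalities for subcomodules

For a subspace $Z\subset A^n$ and $F\in\mathcal F$, define the *density* of $Z$ in $F$ by
$$[Z:F]=\frac{\dim(Z\cap F^n)}{\dim F}.$$
The first inequality does not require amenability.

**Lemma 2.1.** *Let $Z',Z\subset A^n$ be subspaces such that $gz=0$ for all $g\in Z'$ and $z\in Z$. Then*
$$[Z':G]+[Z:F]\le n\qquad\text{for all }G,F\in\mathcal F.$$

*Proof.* We may assume $Z\subset F^n$. For a finite dimensional comodule $V$, make $V^*$ a comodule by the rule
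$$\sum\xi_{(0)}(v)\,\xi_{(1)}=\sum\xi(v_{(0)})\,S^{-1}(v_{(1)}).$$
The evaluation $V\otimes V^*\to k$ and the coevaluation $k\to V^*\otimes V$ are then morphisms of comodules. Put $W=GF$. Multiplication $G\otimes F\to W$ is also a morphism, and hence so is the composite
$$\beta:F\otimes W^*\to G^*\otimes G\otimes F\otimes W^*\to G^*\otimes W\otimes W^*\to G^*.$$
Explicitly, $\beta(f\otimes\xi)(g)=\xi(gf)$.

Let $U\subset F$ be a nonzero subcomodule. The annihilator of $\beta(U\otimes W^*)$ in $G$ is $\{g\in G\mid gU=0\}$, which is zero by (N). So $\beta(U\otimes W^*)=G^*$, and Corollary 1.4 applies with $\mu=\dim G/\dim F$. It gives
$$\dim\beta(Z\otimes W^*)\ge[Z:F]\dim G.$$
The subspace $\beta(Z\otimes W^*)$ of $(G^n)^*$ is spanned by the functionals $g\mapsto\xi(gz)$ with $z\in Z$ and $\xi\in W^*$. All of them vanish on $Z'\cap G^n$. Hence $\dim(Z'\cap G^n)\le(n-[Z:F])\dim G$. $\square$

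A *left Følner net* is a net $(X_i)$ of members of $\mathcal F$ such that $\dim(X_i+CX_i)/\dim X_i\to1$ for every finite dimensional subspace $C\subset A$. Right Følner nets are defined symmetrically.

**Lemma 2.2.** *If $A$ is left (respectively, right) amenable, then it has a left (respectively, right) Følner net.*

*Proof.* Let $C\in\mathcal F$ contain $1$, and let $\epsilon>0$ be rational. Choose a subspace $X$ with $\dim CX<(1+\epsilon)\dim X$, and then $F\in\mathcal F$ containing $X$. For the multiplication $C\otimes F\to CF$ and the ratio $p/q=1+\epsilon$ we have $\delta(X)<0$.

The critical subspace $F_0$ therefore satisfies $\dim CF_0<(1+\epsilon)\dim F_0$. In particular it is nonzero, and it is a subcomodule by Proposition 1.3. These subcomodules, indexed by the pairs $(C,\epsilon)$, form a left Følner net. The other case follows by symmetry. $\square$

**Lemma 2.3.** *Suppose that $A$ is right amenable. For all $F,X\in\mathcal F$ and every subspace $Z\subset A^n$,*
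$$\dim\,(Z\cap F^n)X\ge[Z:F]\dim X.$$

*Proof.* By Corollary 1.4, applied to the multiplication $F\otimes X\to FX$ with $\mu=\dim X/\dim F$, it suffices to show that $\dim UX\ge\dim X$ for every $U\in\mathcal F$.

Let $u=(u_1,\dots,u_l)$ be a row whose entries form a basis of $U$, and put $K=\operatorname{Ker}u$. Then
$$\dim UX=(l-[K:X])\dim X.$$
For $G\in\mathcal F$ the rows $gu$ with $g\in G$ form a subspace $Z'\subset(GU)^l$. By (N) it has dimension $\dim G$, and $GU\in\mathcal F$. Since $Z'$ annihilates $K$, Lemma 2.1 yields
$$\frac{\dim G}{\dim GU}+[K:X]\le l.$$
Letting $G$ run through a right Følner net, we obtain $[K:X]\le l-1$, as required. $\square$

## 3. The rank of a module

In this section $A$ is amenable and satisfies (N). For a left or right submodule $N\subset A^n$ put
$$d(N)=\sup_{F\in\mathcal F}\,[N:F].$$
Two properties are immediate from the definition. First, $d(N)>0$ whenever $N\ne0$. Second, an ideal has the same value of $d$ as a left module and as a right module.

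**Proposition 3.1.** *Let $(X_i)$ be a left Følner net and $N\subset A^n$ a right submodule. Then:*

(i) $d(N)=\lim\,[N:X_i]$,

(ii) *if $N=yA^l$ for a matrix $y$, then $d(N)=\lim\,\dim(yX_i^l)/\dim X_i$,*

(iii) *if $N$ is finitely generated and $x$ is an $m\times n$ matrix, then $d(N)=d(N\cap\operatorname{Ker}x)+d(xN)$.*

*The symmetric statements hold for left submodules.*

*Proof.* Write $o$ for any quantity whose ratio to $\dim X_i$ tends to $0$. If $C$ is a finite dimensional subspace containing $1$, then $X_i$ has codimension $o$ in $CX_i$.

(i) Fix $F\in\mathcal F$ and put $Z=N\cap F^n$. Since $N$ is a right submodule, $ZX_i\subset N\cap(X_i+FX_i)^n$. By Lemma 2.3,
$$\dim(N\cap X_i^n)\ge\dim ZX_i-o\ge[N:F]\dim X_i-o.$$
So the lower limit of $[N:X_i]$ is at least $d(N)$. On the other hand, $[N:X_i]\le d(N)$ by definition.

(ii) Let $C$ be spanned by $1$ and the entries of $y$. Then $yX_i^l\subset N\cap(CX_i)^n$, so the upper limit in question is at most $d(N)$.

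Conversely, take $F$ and $Z$ as in (i). There is a finite dimensional subspace $B$ containing $1$ such that $Z\subset yB^l$. Then $ZX_i\subset y(BX_i)^l$, and Lemma 2.3 gives
$$[N:F]\dim X_i\le\dim y(BX_i)^l=\dim(yX_i^l)+o.$$

(iii) Let $y$ and $C$ be as in (ii), and put $L_i=yX_i^l$. By (i) and (ii), $L_i$ has codimension $o$ in $N\cap(CX_i)^n$. Hence $L_i\cap\operatorname{Ker}x$ has codimension $o$ in $N\cap\operatorname{Ker}x\cap(CX_i)^n$, and (i) gives
$$\dim(L_i\cap\operatorname{Ker}x)=d(N\cap\operatorname{Ker}x)\dim X_i+o.$$
By (ii) for the matrix $xy$ we have $\dim xL_i=d(xN)\dim X_i+o$. These two dimensions add up to $\dim L_i=d(N)\dim X_i+o$. $\square$

**Theorem 3.2.** *For every $m\times n$ matrix $x$ over $A$,*
$$d(xA^n)=d(A^mx)=\inf_{F\in\mathcal F}\frac{\dim xF^n}{\dim F}.$$

*Proof.* Proposition 3.1(iii) with $N=A^n$ gives $d(xA^n)=n-d(\operatorname{Ker}x)$. Since $\dim xF^n/\dim F=n-[\operatorname{Ker}x:F]$, this number is the stated infimum.

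The rows in $A^mx$ annihilate $\operatorname{Ker}x$. By Lemma 2.1, $d(A^mx)+d(\operatorname{Ker}x)\le n$, that is, $d(A^mx)\le d(xA^n)$. The opposite inequality follows by symmetry. $\square$

**Remark.** If $\dim A<\infty$, the constant net $X_i=A$ is a Følner net, and $d(N)=\dim N/\dim A$. Theorem 3.2 for a row or a column $x$ then says that each one-sided ideal and its annihilator have complementary dimensions. This is Nakayama's criterion for $A$ to be Frobenius [11, §16]. So Theorem 3.2 extends to infinite dimension the Frobenius property of coideal subalgebras proved in [14, Th. 6.1], in the case of a bijective antipode.

**Proposition 3.3.** *Suppose that $A$ is Noetherian. There is a function $\operatorname{rk}$ on the isomorphism classes of finitely generated right $A$-modules, additive on short exact sequences, such that*
$$\operatorname{rk}(N'/N)=d(N')-d(N)$$
*for all submodules $N\subset N'\subset A^m$. The same holds for left modules.*

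*Proof.* For submodules $N_1,N_2\subset A^m$, Proposition 3.1(i) gives $d(N_1\oplus N_2)=d(N_1)+d(N_2)$. Applying Proposition 3.1(iii) to the sum map on $N_1\oplus N_2$, we obtain
$$d(N_1+N_2)+d(N_1\cap N_2)=d(N_1)+d(N_2).\tag{4}$$

Now let $A^n\to N'/N$ be any epimorphism, with kernel $K$. Lift it to a map $x:A^n\to N'$. Then $N'=xA^n+N$, $\ \operatorname{Ker}x\subset K$, and $xK=xA^n\cap N$. By Proposition 3.1(iii) and (4),
$$n-d(K)=d(xA^n)-d(xA^n\cap N)=d(N')-d(N).$$
So $d(N')-d(N)$ depends only on the isomorphism class of $N'/N$. Additivity is clear from this formula. $\square$

## 4. The classical quotient ring

We keep the assumptions of section 3, and let $A$ be Noetherian. The rank is nonnegative, and nonzero submodules of free modules have positive rank. Moreover, if $I\subset I'$ are ideals, then *$I'/I$ has the same rank as a left module and as a right module*. The facts from Goldie theory used below can be found in [12, Ch. 2–4].

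**Lemma 4.1.** *Let $P$ be a prime ideal of $A$ and $M$ a finitely generated $A/P$-module. If $M$ is torsion over $A/P$, then $\operatorname{rk}M=0$. The converse holds when $\operatorname{rk}A/P>0$.*

*Proof.* Put $R=A/P$ and consider right modules. If $c\in R$ is regular, then $cR\cong R$, and so $\operatorname{rk}R/cR=0$. A finitely generated torsion module is a homomorphic image of a finite direct sum of such modules.

If $M$ is not torsion, it has a nonzero torsion-free factor module $M'$. Since $R$ is a prime Goldie ring, it embeds in a finite direct sum of copies of $M'$. Hence $\operatorname{rk}M>0$ when $\operatorname{rk}R>0$. $\square$

**Theorem 4.2.** *Let $H$ be a weakly finite Hopf algebra with bijective antipode, and let $A$ be an amenable Noetherian $H$-comodule algebra satisfying* (N). *Then $A$ has a quasi-Frobenius classical quotient ring. In particular, this holds for every amenable Noetherian right coideal subalgebra of $H$.*

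*Proof.* Choose minimal prime ideals $P_1,\dots,P_s$ with $P_s\cdots P_1=0$ and with $s$ as small as possible. Every minimal prime of $A$ occurs among them. Put $I_0=0$ and
$$I_j=\{a\in A\mid aP_j\cdots P_1=0\}\qquad(1\le j\le s).$$
These are ideals, $I_s=A$, and $I_jP_j\subset I_{j-1}$. Furthermore $I_j\ne I_{j-1}$. Otherwise the ideal $P_s\cdots P_{j+1}$, which lies in $I_j$, would lie in $I_{j-1}$, and $P_j$ could be omitted from the product.

*Step 1. The right $A/P_j$-module $I_j/I_{j-1}$ is torsion-free, and $\operatorname{rk}A/P_j>0$.*

Let $b_1,\dots,b_t$ generate $P_{j-1}\cdots P_1$ as a right ideal, the empty product being $A$. The map $a\mapsto(ab_1,\dots,ab_t)$ embeds $A/I_{j-1}$ in $A^t$ as a left module. So for every ideal $I'$ properly containing $I_{j-1}$, the left module $I'/I_{j-1}$ has positive rank. The same is then true of $I'/I_{j-1}$ as a right module.

The torsion submodule of the right $A/P_j$-module $I_j/I_{j-1}$ is stable under left multiplications. It is therefore of the form $I'/I_{j-1}$ for an ideal $I'$. Its rank is $0$ by Lemma 4.1, so it vanishes.

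Taking $I'=I_j$, we see that $I_j/I_{j-1}$ is a finitely generated $A/P_j$-module of positive rank. Hence $\operatorname{rk}A/P_j=1-d(P_j)$ is positive. This number is the same for left and right modules.

*Step 2. $A$ has an Artinian classical quotient ring.*

Let $c\in A$ be regular modulo the prime radical. Then $c$ is regular modulo each $P_j$. By Step 1, right multiplication by $c$ is injective on each $I_j/I_{j-1}$, and hence on $A$. By symmetry, left multiplication by $c$ is injective too.

Thus every element which is regular modulo the prime radical is regular. By Small's theorem [12, §4.1], a Noetherian ring with this property has a two-sided classical quotient ring $Q$, which is Artinian.

*Step 3. If $L$ is a finitely generated left $A$-module of rank $0$, then $Q\otimes_AL=0$.*

Consider the chain $L\supset P_1L\supset P_2P_1L\supset\dots\supset0$. Its $j$th factor is an $A/P_j$-module of rank $0$, so it is torsion by Step 1 and Lemma 4.1. Since $Q/QP_j$ is the Goldie quotient ring of $A/P_j$, the functor $Q\otimes_A-$ kills each factor. Hence it kills $L$.

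*Step 4. $Q$ is right self-injective.*

Let $M$ be a finitely generated right $A$-module, and take an exact sequence
$$A^l\xrightarrow{\ y\ }A^n\xrightarrow{\ x\ }A^m\longrightarrow M\longrightarrow0.$$
As a left module, $\operatorname{Ext}^1_A(M,A)$ is the quotient of $\{g\in A^n\mid gy=0\}$ by $A^mx$. By Proposition 3.1(iii) and Theorem 3.2,
$$\operatorname{rk}\operatorname{Ext}^1_A(M,A)=n-d(A^ny)-d(A^mx)=n-d(yA^l)-d(xA^n).$$
The last expression is $0$, because $yA^l=\operatorname{Ker}x$. Since $Q$ is flat over $A$ on both sides, Step 3 gives
$$\operatorname{Ext}^1_Q(M\otimes_AQ,\,Q)\cong Q\otimes_A\operatorname{Ext}^1_A(M,A)=0.$$
Every cyclic right $Q$-module has the form $M\otimes_AQ$. By Baer's criterion $Q$ is right self-injective. Being Artinian, it is quasi-Frobenius. $\square$

**Corollary 4.3.** *Under the hypotheses of Theorem 4.2, every nonzero one-sided ideal of $A$ has the same Gelfand–Kirillov dimension as $A$. So does $A/P$ for every minimal prime $P$.*

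*Proof.* Let $0\ne a\in F\in\mathcal F$. Lemma 2.3 gives $\dim aX\ge\dim X/\dim F$ for all $X\in\mathcal F$, and the same bound holds for $Xa$ by symmetry. For a minimal prime $P$, the definition of $d$ gives
$$\dim(X+P)/P\ge(1-d(P))\dim X,$$
and $1-d(P)>0$ by Step 1 above. Now let $X$ run through the powers of an arbitrary member of $\mathcal F$ containing $1$. $\square$

## 5. Noetherian Hopf algebras

Amenability can be recognized by a purely ring-theoretic test. Let $D$ be the free skew field over $k$ on countably many generators.

**Proposition 5.1.** *If $A$ is a nonzero algebra such that $A\otimes D$ is right Noetherian, then $A$ is left amenable.*

*Proof.* Suppose not. Then there are $\epsilon>0$ and a finite dimensional subspace $C$ containing $1$ such that $\dim CX\ge(1+\epsilon)\dim X$ for all finite dimensional $X$. Replacing $C$ by one of its powers, we may assume that $\dim CX\ge2\dim X$.

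Let $c_1,\dots,c_r$ be a basis of $C$, and let $u_1,\dots,u_r,v_1,\dots,v_r$ be distinct free generators of $D$. Put $R=A\otimes D$ and consider the row
$$x=\Bigl(\sum c_j\otimes u_j,\ \sum c_j\otimes v_j\Bigr).$$
For a finite dimensional subspace $F\subset A$, the restriction of $x$ to $(F\otimes D)^2$ is a matrix of the kind in Theorem 1.1(i). The corresponding space $\mathcal A$ consists of the maps $(f,f')\mapsto cf+c'f'$ with $c,c'\in C$.

If the coordinates of a subspace $U\subset F^2$ span $X$, then $\mathcal AU=CX$, and so $\dim\mathcal AU\ge2\dim X\ge\dim U$. By Theorem 1.1(i), $x$ is injective on $(F\otimes D)^2$. As $F$ is arbitrary, $x$ embeds the right module $R^2$ in $R$. This is impossible for a nonzero right Noetherian ring. $\square$

**Theorem 5.2.** *Let $H$ be a Noetherian Hopf algebra over an arbitrary field. Then $H$ has a quasi-Frobenius classical quotient ring in each of the following cases:*

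(a) *$H$ is left or right amenable,*

(b) *$H$ has finite Gelfand–Kirillov dimension or, more generally, its finitely generated subalgebras have subexponential growth,*

(c) *$H\otimes D$ is right Noetherian.*

*In case* (b) *the same conclusion holds for every Noetherian right coideal subalgebra of $H$.*

*Proof.* A Noetherian ring is weakly finite, and by Sciandra's theorem [13, Th. 6.1] the antipode of a Noetherian Hopf algebra is bijective. Being an antiautomorphism, the antipode shows that left and right amenability of $H$ are equivalent.

In case (b) every subalgebra of $H$ is amenable. In case (c), $H$ is left amenable by Proposition 5.1. So Theorem 4.2 applies in all cases. $\square$

**Example.** Case (b) is not covered by the results for residually finite dimensional Hopf algebras. Let $\operatorname{char}k=0$, and let $H$ be generated by a central element $g$ and elements $x,y$ subject to
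$$g^3=1,\qquad xy-yx=1-g^2.$$
It is a Hopf algebra with
$$\Delta(g)=g\otimes g,\qquad\Delta(x)=x\otimes1+g\otimes x,\qquad\Delta(y)=y\otimes1+g\otimes y.$$
As an iterated Ore extension of $k[g]$, it is Noetherian of Gelfand–Kirillov dimension 2.

Let $e=1-(1+g+g^2)/3$. The element $1-g^2$ is a central unit of $He$, so $He$ contains a Weyl algebra with identity $e$. Hence $e$ annihilates every finite dimensional module, and $H$ is not residually finite dimensional. The tensor product of $H$ with a nonsemisimple finite dimensional Hopf algebra is in addition not semiprime, so that Goldie's theorem does not apply to it either.

Finally, Proposition 1.3 has a consequence for amenability itself. Bartholdi [1] calls a Hopf algebra amenable when the almost invariant subspaces can be chosen to be subcoalgebras. He proves that for cocommutative Hopf algebras this agrees with amenability of the underlying algebra. The two notions also agree without cocommutativity under our standing hypotheses.

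**Corollary 5.3.** *A left amenable weakly finite Hopf algebra with bijective antipode has a left Følner net consisting of subcoalgebras.*

*Proof.* In the proof of Lemma 2.2, with $A=H$, take $C$ and $F$ to be subcoalgebras. The critical subspace $F_0$ is defined in terms of the multiplication alone. By Proposition 1.3 for $H$ it is a right coideal, and by the same proposition for $H^{\rm cop}$ it is a left coideal. Hence it is a subcoalgebra. $\square$
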